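\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}

\newtheorem{thm}{\bfseries Theorem}
\newtheorem{lem}[thm]{\bfseries Lemma}
\newtheorem{remark}[thm]{\bfseries Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bL}{\bar\Lambda}

\begin{document}
\title{Discrete Convexity in Binary VCSPs:\\ A Complete Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite-valued binary valued constraint satisfaction problems (VCSPs) that are sums of two M-convex functions.
Earlier characterizations, starting from the joint winner property (JWP), required the summands to be quadratic.
We show that an instance extends to some M-convex function if and only if it is induced by a cactus metric in which every variable meets every cycle in one point or in two antipodal points.
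The previously known class is the case of trees.
An instance is a sum of two M-convex functions if and only if its blocks have such extensions and a certain graph at each cut vertex is bipartite.
Consequently all these instances can be recognized and minimized in polynomial time, without the summands being given.
\end{abstract}

\section{Introduction}
A {\it valued constraint satisfaction problem (VCSP)} asks for a minimizer of a sum of cost functions, each depending on few variables.
The problem is NP-hard already for unary and binary cost functions.
Cooper--\v{Z}ivn\'y~\cite{CZ} found a tractable class of such instances, defined by the {\it joint winner property (JWP)}, and reduced it to its {\it Z-free} members.
Iwamasa--Murota--\v{Z}ivn\'y~\cite{IMZ} explained this class by {\it discrete convex analysis}~\cite{Murota}.
They regard the binary costs as some of the coefficients of a quadratic function of 0-1 variables.
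Their main theorem says that the remaining coefficients can be chosen to make this function M${}^\natural$-convex if and only if the instance has the JWP and is Z-free.
Such an instance is then solved by M-convex intersection.

Hirai--Iwamasa--Murota--\v{Z}ivn\'y~\cite{HIMZ18,HIMZ} asked which finite-valued binary instances can be solved in this way.
The question is posed in~\cite{HIMZ18} for arbitrary M-convex summands.
The journal version~\cite{HIMZ}, which is the strongest earlier result known to us, answers it for {\it quadratic} summands.
M-convex intersection itself needs no such restriction, and in this paper we remove it.
Our results are the following.
\begin{itemize}
\item We characterize the instances that agree with an arbitrary M-convex function.
There is exactly one phenomenon beyond the quadratic case, namely a cycle metric with antipodal labels.
\item We characterize the instances that are sums of two arbitrary M-convex functions.
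\item We give a polynomial-time algorithm that recognizes these instances, constructs the summands, and finds a minimizer.
\end{itemize}
For example, the pseudo-Boolean function
\begin{align}\label{eq:ex}
\sum_{p<q}\bigl(L-|\theta_p-\theta_q|\bigr)x_px_q+\sum_p a_px_p\qquad(0\le\theta_p\le 2L)
\end{align}
is always tractable, although in general it lies outside the class of~\cite{HIMZ}.

Several ideas in the proofs come from earlier work.
Decomposing an instance into partial splits and then arranging them in a tree is the plan of~\cite{HIMZ}, which goes back to split decomposition~\cite{BD,Hirai}.
Assigning sides to components, and the overlap graph, follow the theory of graphic matroids~\cite{Tutte,GG}.
The cycle construction was suggested by Frobenius's elliptic version of the Cauchy determinant, which is not used below.

\paragraph{Notations.}
We write $[r]:=\{1,\dots,r\}$ and $t^+:=\max\{t,0\}$.
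The length of an interval $J$ is $|J|$.
A {\it block} of a graph is a maximal connected subgraph without a cut vertex.

\section{Preliminaries}
\paragraph{Binary VCSPs.}
Let $D_1,\dots,D_r$ be disjoint sets of {\it labels}, each of size at least two.
Let $U$ be their union and $n:=|U|$.
An {\it instance} is a function
\begin{align}\label{eq:f}
f(x)=\sum_{p}c_p(x_p)+\sum_{p<q}c_{pq}(x_p,x_q)\qquad(x_p\in D_p)
\end{align}
with real costs.
We identify an assignment $x$ with the set $\{x_1,\dots,x_r\}\subseteq U$.

An {\it arc} $\alpha$ of a variable $p$ consists of two distinct labels of $p$, its {\it head} $\alpha^+$ and its {\it tail} $\alpha^-$.
For arcs of distinct variables $p,q$ define
\[
b(\alpha,\beta):=c_{pq}(\alpha^+,\beta^+)+c_{pq}(\alpha^-,\beta^-)-c_{pq}(\alpha^+,\beta^-)-c_{pq}(\alpha^-,\beta^+),
\]
also written $b_{\alpha\beta}$.
The function $b$ is additive under concatenation of arcs, and it determines $f$ up to unary terms.
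Two arcs are {\it adjacent} if $b(\alpha,\beta)\ne0$.
A variable is adjacent to whatever one of its arcs is adjacent to.
This defines a graph $G$ on $[r]$.
A {\it sub-instance} is obtained by shrinking domains and dropping the variables left with one label.

A {\it cut} $X$ consists of a nonempty set of variables, its {\it support}, and disjoint nonempty sets $X_p^+,X_p^-\subseteq D_p$ for each $p$ in the support.
Their unions are $X^+$ and $X^-$.
An arc {\it crosses} $X$ if its head is in $X^+$ and its tail is in $X^-$.
The cut is {\it full} if $X_p^+\cup X_p^-=D_p$ throughout its support.
For a full cut, $N_X(\alpha)$ is $1$ if $\alpha$ crosses $X$, $-1$ if its reverse does, and $0$ otherwise.
We say that $X$ {\it cuts} $\alpha$ if $N_X(\alpha)\neq0$.

\paragraph{M-Convexity.}
A function $g$ from the $r$-subsets of $U$ to $\R\cup\{+\infty\}$ is {\it M-convex} if for all $B,B'$ and $u\in B\setminus B'$ there is $v\in B'\setminus B$ with
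$g(B)+g(B')\ge g(B-u+v)+g(B'+u-v)$.
These are the restrictions of M${}^\natural$-convex functions to $r$-subsets.
We use the following standard facts~\cite[Chapters 6 and 9]{Murota}.
\begin{description}
\item[(M1)] If $|Z|=r-2$ and $u,v,u',v'\notin Z$ are distinct, then the minimum of $g(Z+u+v)+g(Z+u'+v')$ over the three pairings of these four labels is attained at least twice.
\item[(M2)] M-convexity is preserved by adding affine functions, fixing elements, direct sums, infimal convolution, and {\it elimination}, which replaces $g$ by $B\mapsto\min_{c\in D_s}(g(B+c)+\pi(c))$ on $U\setminus D_s$.
The minimum cost of an integer flow with convex edge costs is an M-convex function of the supplies.
\item[(M3)] The sum of two M-convex functions can be minimized in polynomial time, given their value oracles and a point in their domains~\cite{Murota96}.
\end{description}

A {\it completion} of $f$ is an M-convex function that agrees with $f$ on all assignments.
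We call $f$ {\it M${}_2$-representable} if $f$, extended by $+\infty$ to the other $r$-subsets, is a sum of two M-convex functions.
A completion $g$ gives such a sum, namely $g$ plus the indicator function of the assignments.

Place the labels at vertices of a tree $T$ with distance $d$, and put $g_T(B):=-\frac12\sum_{\{u,v\}\subseteq B}d(u,v)$.
This function is M-convex.
We call $T$ a {\it tree representation} of $f$ if $f-g_T$ is a sum of unary functions on the assignments.
The completions in~\cite{IMZ} have this form when the costs are finite.
The following theorem is stated in~\cite{HIMZ} in the equivalent language of laminar families.
\begin{thm}[\cite{HIMZ}]\label{thm:HIMZ}
An instance is a sum of two quadratic M-convex functions if and only if it has a tree representation.
In $O(n^4)$ time one can find a tree representation or decide that none exists.
\end{thm}

\section{M-Convexity beyond Joint Winner Property}
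\paragraph{Completion Problem.}
For $L>0$ let $\kappa$ be the $4L$-periodic function with $\kappa(\theta)=L-|\theta|$ on $[-2L,2L]$, and put $\varsigma(\theta):=\kappa(\theta-L)$.
Thus $|\kappa|+|\varsigma|=L$.
An {\it angle} is an element of $\R/4L\Z$, and its {\it direction} is its class in $\R/2L\Z$.
Angles with the same direction are {\it parallel}, and directions at distance $L$ are {\it perpendicular}.
A set of at least four directions is {\it wide} if it divides $\R/2L\Z$ into intervals shorter than $L$.
A {\it wheel} consists of four arcs of distinct variables with $b_{ij}=\kappa(\theta_i-\theta_j)$ for some $L$ and some angles whose four directions form a wide set.

A {\it cactus} is a connected graph with positive edge lengths in which every edge lies on at most one cycle.
The {\it gate} of a vertex on a cycle is the nearest vertex of the cycle.
A {\it cactus representation} of $f$ places the labels at vertices of a cactus, with distance $d$, so that:
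\begin{itemize}
\item on every cycle, the gates of two labels of the same variable are equal or antipodal;
\item $f(x)+\frac12\sum_{p<q}d(x_p,x_q)$ is a sum of unary functions.
\end{itemize}
An arc {\it passes} a cycle of length $2L$ if its ends have different gates.
Its angle there is twice the arc-length coordinate of the gate of its head.
The cycle is {\it wide} if the directions of the arcs passing it form a wide set.

\begin{thm}\label{thm:main}
An instance has a completion if and only if it has a cactus representation.
In that case it has one in which all cycles are wide.
It has a tree representation if and only if it has a completion and no wheel.
\end{thm}
The proof is in Section~\ref{sec:proofs}.
The function~(\ref{eq:ex}) is represented by a single cycle.
For $L=2$ and angles $0,1,2,3$ it is $x_1x_2+x_2x_3+x_3x_4-x_1x_4$, which is a wheel.
This instance therefore has a completion but no quadratic one.

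\paragraph{Sums of Two M-Convex Functions.}
Let $B$ be a block of $G$ containing $p$.
Call two labels of $p$ {\it $B$-equivalent} if the arc between them is adjacent to no variable of $B$.
Two blocks $B,B'$ {\it overlap at $p$} if $D_p$ is not the union of a $B$-class and a $B'$-class.
This defines the {\it overlap graph} at $p$.

\begin{thm}\label{thm:M2}
An instance is M${}_2$-representable if and only if the sub-instance on every block of $G$ has a cactus representation and the overlap graph at every variable is bipartite.
It has a completion if and only if, in addition, no two blocks overlap.
\end{thm}
The proof is in Section~\ref{sec:proofs}.
For Boolean variables no blocks overlap, so the two notions coincide.
In general they differ: take $D_1=\{0,1\}^2$ and $f((u,v),x_2,x_3)=ux_2+vx_3$.

\begin{remark}\upshape
Finiteness of the costs is essential.
With infinite costs, an instance with exactly one feasible assignment is M-convex.
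A polynomial-time algorithm minimizing all such binary instances would solve SAT for uniquely satisfiable formulas, and would imply NP${}={}$RP~\cite{VV}.
\end{remark}

\section{Algorithm}
A {\it circular decomposition} consists of a number $L>0$, a partition $R_1,\dots,R_m$ of the variables with $m\ge4$, full cuts $X_i$ with support in $R_i$, and angles $\theta_i$ with distinct directions, such that
\begin{align}
b(\alpha,\beta)&=N_{X_i}(\alpha)N_{X_j}(\beta)\,\kappa(\theta_i-\theta_j)&&\text{for $\alpha$ in $R_i$, $\beta$ in $R_j$, $i\ne j$},\label{eq:D1}\\
b(\alpha,\beta)&\ge L&&\text{for $\alpha,\beta$ of distinct variables crossing $X_i$}.\label{eq:D2}
\end{align}
Let $f_i$ be the sub-instance on $R_i$ together with a new Boolean variable, whose arc $j$ satisfies $b(\alpha,j)=L\,N_{X_i}(\alpha)$.

An edge of a tree, or a bridge of a cactus, {\it induces} a full cut on the variables that have labels on both of its sides.
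Suppose that the sub-instance on each $R_i$ has a cactus representation with a bridge of length at least $L$ inducing $X_i$.
Remove a segment of length $L$ from this bridge.
Attach the $X_i^+$-side at the point $\theta_i/2$ of a new cycle of length $2L$, and the other side at the antipode.
We call this {\it gluing}.
By~(\ref{eq:D1}) it gives a cactus representation of $f$.

\begin{description}
\item[Algorithm for cactus representation] (for connected $G$):
\item[Step 1:] Search for a wheel $Q$.
If there is none, return the answer of Theorem~\ref{thm:HIMZ}.
\item[Step 2:] Collect the arcs that are adjacent to at least two members of $Q$.
Compute their angles from $b$ and group them by direction to obtain the cuts $X_i$.
Add each component of the remaining variables to a class that it is adjacent to.
Reject unless this gives a circular decomposition.
\item[Step 3:] Apply the algorithm to each $f_i$, and reject if some call rejects.
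Delete the new variables, transfer the length of all bridges inducing $X_i$ to one of them, and glue.
\end{description}

\begin{thm}\label{thm:algo}
In polynomial time one can decide whether an instance is M${}_2$-representable and, if it is, construct polynomial-time value oracles for two M-convex summands and find a minimizer.
\end{thm}
The proof is in Section~\ref{sec:proofs}.
We have not tried to optimize the running time.

\section{Proofs}\label{sec:proofs}
We first prove that a cactus representation gives a completion.
Most of this section proves the converse.
Theorems~\ref{thm:M2} and~\ref{thm:algo} are proved at the end.

\paragraph{Tools.}
\begin{description}
\item[(A)] If two equivalence relations on a set each have at least two classes, some pair is inequivalent for both.
Hence along a path or cycle of $G$ we can successively choose arcs so that consecutive ones are adjacent.
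Moreover, let $X$ be a cut with at least two variables, and take nonconstant maps on $X^+$ and on $X^-$.
Then there are crossing arcs of distinct variables whose heads are separated by the first map and whose tails are separated by the second.
(Use the relations ``$p=q$ or the map is constant on $X_p^\pm\cup X_q^\pm$.'')
\item[(T)] In a tree, regard an arc as the path from its tail to its head.
For $g_T$, the number $b(\alpha,\beta)$ is the signed length of the intersection of the two paths.
The length traversed in the same direction by two or more paths is the minimum of $b^+$ over their pairs.
For three paths this holds because at most one pair continues together beyond each end of the common part.
The general case follows by projecting onto one path.
\item[(K)] In a cactus representation, the {\it route} of an arc is the sequence of bridges and cycles, called {\it pieces}, between its ends.
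Then $b(\alpha,\beta)$ is a sum over common pieces: the signed length for a bridge, and $\kappa(\theta_\alpha-\theta_\beta)$ for a cycle.
Two routes sharing a bridge, or more than one piece, are parallel on all common cycles and hence adjacent.
Arcs that are pairwise parallel on common cycles obey (T), a cycle counting with half its length.
\item[(E)] Let $\gamma,\eta_1,\dots,\eta_m,\zeta$ be a path of arcs in a Boolean sub-instance, where the $\eta_i$ have no further neighbors.
Eliminating the $\eta_i$ changes only $b(\gamma,\zeta)$.
Suitable weights do change it, since $\min_{\sigma=\pm1}\sigma(u\sigma'+v\sigma'')=-|u\sigma'+v\sigma''|$ is not separable on $\{\pm1\}^2$ when $uv\ne0$.
Large weights freeze the $\eta_i$ at prescribed labels.
Starting from these, the change can be made an arbitrarily small nonzero number by continuity.
\end{description}

\paragraph{Proof of Theorem~\ref{thm:main} (if part).}
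Fix an assignment $x^0$, and orient the cactus so that its cycles are directed.
Let $\ell_e$ be the edge lengths.
For an $r$-set $B$ let $g(B)$ be the minimum of
\begin{align}\label{eq:flow}
\sum_{e\text{ bridge}}\tfrac12\ell_e\xi_e^2+\sum_{e\text{ on a cycle}}\ell_e\bigl(\xi_e+\tfrac14\bigr)^2
\end{align}
over integer flows $\xi$, of either sign, from the labels of $x^0$ to those of $B$.
By (M2), $g$ is M-convex.

Let $B=x$ be an assignment.
On a cycle of length $2L$ we have $\xi=\sum_p\chi_p+t$.
Here $\chi_p=0$ if $x_p$ and $x_p^0$ have the same gate, and otherwise $\chi_p=\pm\frac12$ on the two halves of the cycle.
The constant $t$ ranges over $\Z$ or over $\Z+\frac12$.
Since $\sum_e\ell_e\chi_p(e)=0$, the cycle costs
\[
\sum_e\ell_e\Bigl(\sum_p\chi_p(e)\Bigr)^2+2L\bigl(t+\tfrac14\bigr)^2 .
\]
The minimum of the last term is $L/8$ in both cases.
So $g$ is of the form~(\ref{eq:f}) on assignments, and expanding the squares gives exactly the values of $b$ in (K).
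Adding an affine function makes $g$ a completion.
\qed

\paragraph{Three Arcs.}
Until the end of the proof of Theorem~\ref{thm:main}, $g$ is a completion of $f$.
We may assume that $g$ is finite, by replacing it with $B\mapsto\min_{B'}(g(B')+M|B\setminus B'|)$ for large $M$.
Sub-instances inherit completions.
Arcs in a triple or quadruple belong to distinct variables.
A {\it context} is an assignment of the variables not under consideration, and we omit it from the arguments of $f$ and $g$.

\begin{lem}\label{lem:tree}
Let $\alpha,\beta$ be adjacent and let $s$ be another variable.
In every context, the labels of $s$ can be placed on a tree $T$, the union of two paths $\alpha$ and $\beta$, so that $g-g_T$ is affine on the 3-sets consisting of ends of $\alpha,\beta$ and at most one label of $s$.
\end{lem}
\begin{proof}
Assume $w:=b(\alpha,\beta)>0$, and let $Z=\{\alpha^+,\beta^+,\alpha^-,\beta^-\}$ in this order.
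By (M1), for $c\in D_s$ we can write $g(u,v,c)=h(u,v)+\lambda_c(u)+\lambda_c(v)$ for $u,v\in Z$, where $h(\alpha^+,\beta^+)=w$ and $h=0$ on the other pairs.
Put $z_c(v):=\lambda_c(v)+g(Z-v)$.
By (M1) again, $\min_{v\ne u}(h(u,v)+z_c(v))$ is attained twice for each $u\in Z$.

Up to a constant, $z_c$ is therefore $(t,t,0,0)$ with $-w\le t\le0$, or arises from $t=0$ by raising one of the first two coordinates, or from $t=-w$ by raising one of the last two.
The same construction for $g_T$ yields exactly these vectors, as $c$ moves along the common segment and the four sufficiently long legs of $T$.
Place each $c$ accordingly.
For $g-g_T$ the vector $z_c$ is then constant, which says that $g-g_T$ is affine.
\end{proof}

For arcs $i,j$ and a context define
\[
\Lambda_{ij}:=4g(i^+,i^-)-\sum_{\sigma,\sigma'=\pm}f(i^\sigma,j^{\sigma'})+|b_{ij}|.
\]
By (M1), $\Lambda_{ij}+\Lambda_{ji}\ge0$, with equality if $i,j$ are adjacent.
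Adding an affine function to $g$ changes $\Lambda_{ij}$ by a term of the form $\lambda_i-\lambda_j$.
Within a triple $i,j,k$, a bar denotes the average over the two labels of the third arc.
For adjacent $i,j$ put
\[
\delta^k_{ij}:=\tfrac12\bigl(\Lambda_{ij}(k^+)-\Lambda_{ij}(k^-)\bigr).
\]
In the tree of Lemma~\ref{lem:tree}, this is twice the midpoint of the projection of $i$ onto $k$, minus twice that of $j$.
In particular $|\delta^k_{ij}|\le|b_{ik}|+|b_{jk}|$.

If $i,j$ are nonadjacent neighbors of $k$, their projections onto $k$ do not overlap.
Their order is determined by $\delta^j_{ik}=\pm b_{jk}$, and also by $\delta^i_{jk}$.
In this case we {\it define} $\delta^k_{ij}:=\pm(|b_{ik}|+|b_{jk}|)$, with the plus sign if $i$ lies above $j$.

An arc $k$ is {\it neutral} for adjacent $i,j$ if $b_{ik}={\rm sgn}(b_{ij})\,b_{jk}$ and $|b_{ik}|\le|b_{ij}|$.
A connected triple is {\it rigid} if no member is neutral for the other two.

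\begin{lem}\label{lem:three}
Let $k$ be adjacent to $i$ and $j$, and fix a context.
\begin{description}
\item[(a)] If $b_{ij}\ne0$, then $\bL_{ij}=\bL_{ik}+\bL_{kj}$.
If $b_{ij}=0$, then $\Lambda_{ij}(k^\sigma)\ge\bL_{ik}+\bL_{kj}+\sigma\delta^k_{ij}$, with equality when $\sigma\delta^k_{ij}<0$.
\item[(b)] Let $b_{ik},b_{jk}>0$ and $H:=\Lambda_{ij}(k^-)-\Lambda_{ik}(j^-)-\Lambda_{kj}(i^-)$.
If $b_{ij}>0$, then $H=0$.
Otherwise $\delta^k_{ij}=\epsilon(b_{ik}+b_{jk})$ with $\epsilon=\pm1$.
Then $H=2\epsilon|b_{ij}|$ if $b_{ij}<0$, while for $b_{ij}=0$ we have $H\ge0$, with equality if $\epsilon=1$.
\item[(c)] A rigid triple has angles with distinct directions such that $(b_{ij},\delta^k_{ij})=(\kappa,\varsigma)(\theta_i-\theta_j)$, and likewise for the other pairs.
The values of $b$ determine $L$, and determine the angles up to rotation and reflection.
Conversely, three distinct directions give a rigid triple.
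\item[(d)] If $k$ is neutral for $i,j$ and all three values of $b$ are positive, then $\delta^k_{ij}=0$ and $\delta^j_{ki}=\delta^i_{kj}$, of absolute value at most $b_{ij}-b_{ik}$.
\end{description}
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:tree} to $i,k$.
All quantities can then be computed in the tree.
Let $\ell_i$ be the length of the path $i$, let $d_{ij}$ be the distance between the paths $i$ and $j$, and put $t_{ij}:=|b_{ij}|-2d_{ij}$.
Then
\[
\bL_{ij}=2(\ell_j-\ell_i)+t_{ik}-t_{jk}+2d_{ij}.
\]
So $\bL_{ij}=\bL_{ik}+\bL_{kj}+2d_{ij}$.
If $b_{ij}=0$, the gap also adds $2d_{ij}$ to the midpoint term, with the sign of $\delta^k_{ij}$.
This gives (a).

If all values of $b$ are positive, measure the midpoints from a point common to the three paths.
This gives $\delta^k_{ij}+\delta^i_{jk}+\delta^j_{ki}=0$, and also (d).
If $b_{ij}\le0$ in (b), then $\delta^j_{ik}=\epsilon(b_{jk}+|b_{ij}|)$ and $\delta^i_{kj}=\epsilon(b_{ik}+|b_{ij}|)$.
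So (b) follows from (a).

Reversing $k$ and passing to the angles $-\theta_i,-\theta_j,2L-\theta_k$ preserves (c).
After renaming we may thus assume that $0\le b_{ij}<\min\{b_{ik},b_{jk}\}$, or that all three values are negative.
In the first case $i$ and $j$ extend along $k$ on opposite sides of their common part.
The values are then those of three intervals $[\theta,\theta+L]$ on a line, with $L=b_{ik}+b_{jk}-b_{ij}$.
In the second case the three overlaps form a tripod, $L=|b_{ij}|+|b_{jk}|+|b_{ki}|$, and $\theta_i-\theta_j=\pm(L+|b_{ij}|)$ cyclically.
Every triple of distinct directions has one of these two forms.
\end{proof}

By (c), a rigid triple has two possible {\it states}, which differ by reflection.
By (a) and (b), for a triangle $i,j,k$ and a fourth arc $l$,
\begin{align}\label{eq:coc}
\bar\delta^l_{ij}=\bar\delta^l_{ik}+\bar\delta^l_{kj}.
\end{align}
If the three values of $b$ in the triangle are positive, this also holds without bars when $i,j,k$ are all at their tails, or all at their heads.

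\begin{lem}\label{lem:mu}
Let $p,q$ be adjacent variables and $\gamma$ an arc of another variable.
In every context there is a function $\mu_\gamma$ on $D_p\cup D_q$, unique up to a constant, with $\mu_\gamma(\alpha^+)-\mu_\gamma(\alpha^-)=b(\alpha,\gamma)$ for all arcs $\alpha$ of $p$ or $q$, and
\[
\delta^\gamma_{\alpha\beta}=\mu_\gamma(\alpha^+)+\mu_\gamma(\alpha^-)-\mu_\gamma(\beta^+)-\mu_\gamma(\beta^-)
\]
for all adjacent arcs $\alpha$ of $p$ and $\beta$ of $q$.
\end{lem}
\begin{proof}
Take any function with the first property.
By the definition of $\Lambda_{\alpha\beta}$, the error in the second depends only on $\alpha$.
By antisymmetry it depends only on $\beta$.
By (A), any two arcs of $p$ adjacent to $q$ have a common neighbor in $q$.
So the error is constant, and a shift on $D_p$ removes it.
\end{proof}

\paragraph{Four Arcs.}
An arc $l$ {\it flips} a rigid triple, in a given context, if the states at $l^+$ and $l^-$ differ.
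For adjacent $i,j$ in a quadruple $i,j,k,l$ put $E_{ij}:=\frac12(\delta^k_{ij}(l^+)-\delta^k_{ij}(l^-))$.
This is symmetric in $k,l$.
By Lemma~\ref{lem:mu} it does not depend on the choice of the adjacent arcs $i,j$ within their variables.

A set of arcs {\it lies on a circle} if there are $L$ and angles with $b_{ij}=\kappa(\theta_i-\theta_j)$, and with $E_{ij}=\varsigma(\theta_i-\theta_j)$ on adjacent pairs.
We allow one exception: for parallel arcs, called {\it twins}, $b_{ij}$ may have a larger absolute value, with the same sign.
By Lemma~\ref{lem:three}(c),(d), a connected triple with some $E_{ij}\ne0$ lies on a circle with $L=|b_{ij}|+|E_{ij}|$.
A {\it frame} is a quadruple without twins that lies on a circle in some context.

\begin{lem}\label{lem:four}
\begin{description}
\item[(a)] If $l$ flips a rigid triple, the four arcs lie on a circle.
Hence $l$ is adjacent to at least two members of the triple, and every rigid triple in the quadruple is flipped by the fourth arc.
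\item[(b)] Let $l,i,k,j$ be consecutive on a chordless cycle of at least four arcs, which is not a frame in the given context.
Then $l$ and $j$ project to the same end of the common segment of $i$ and $k$.
\item[(c)] Let all values of $b$ among $\alpha,\beta,\gamma,\zeta$ be positive, except possibly $b_{\gamma\zeta}$.
Put $D:=\delta^\alpha_{\gamma\beta}(\zeta^-)+\delta^\alpha_{\beta\zeta}(\gamma^-)$ and $\delta:=\delta^\alpha_{\gamma\zeta}(\beta^-)$.
If $b_{\gamma\zeta}>0$, then $D=\delta$.
Otherwise $D$ has the sign of $\delta$, and $|D|\ge b_{\alpha\gamma}+b_{\alpha\zeta}$.
\item[(d)] If $i,s,j$ are pairwise nonadjacent neighbors of $k$ and there is no flip among the four, then their order on $k$ is not cyclic.
\item[(e)] A wheel is a frame in every context.
\end{description}
\end{lem}
\begin{proof}
(a) Suppose that $l$ is adjacent to a member $k$ that is adjacent to both other members.
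For each other member $i$, the triple $k,i,l$ has $E_{ki}\ne0$.
So it lies on a circle with the same $L$ and the same $\theta_k-\theta_i$.
The pair $(b_{kl},E_{kl})$ determines $\theta_k-\theta_l$, and therefore the circles agree.

Otherwise the triple is a path $i,k,j$, and $l$ is not adjacent to $k$.
Since $E_{ik},E_{kj}\ne0$, it is adjacent to $i$ and $j$.
The triples $k,i,l$ and $k,j,l$ give two angles for $l$, both at distance $L$ from $\theta_k$.
Suppose that they differ.
Then $\delta^k_{ij}(l^\sigma)=\epsilon\sigma L$ and $\delta^l_{ij}(k^\sigma)=-\epsilon\sigma L$ for some sign $\epsilon$.
All four triples flip, so the barred terms in Lemma~\ref{lem:three}(a) do not depend on the fourth arc.
That lemma bounds $\Lambda_{ij}(k^\sigma,l^{\sigma'})$ from below by $V+\epsilon\sigma\sigma'L$ and by $V'-\epsilon\sigma\sigma'L$, for constants $V,V'$.
Each bound is tight when its last term is negative.
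Thus $V-L\ge V'+L$ and $V'-L\ge V+L$, a contradiction.

(b) First let the cycle have length four.
It has no twins, so by (a) it has no flip.
Let $V_k$ and $V_l$ be the lower bounds on $\Lambda_{ij}$ given by Lemma~\ref{lem:three}(a) through $k$ and through $l$.
Then $-V_k$ and $-V_l$ are the bounds on $\Lambda_{ji}$.
Let $\epsilon$ be the sign of $\delta^k_{ij}$.
The equality cases give $V_k\ge V_l$ at $k^{-\epsilon}$ and $V_k\le V_l$ at $k^\epsilon$.
Comparing the two, $\epsilon(\delta^k_{il}+\delta^k_{lj})\ge|b_{ik}|+|b_{jk}|$.
Hence $\delta^k_{il}=\epsilon|b_{ik}|$, which is the claim.

For a longer cycle, eliminate the arcs between $j$ and $l$ by (E), so that $0<|b_{jl}|\ne|b_{ik}|$.
The eliminated arcs are not adjacent to $i$ or $k$.
So $\Lambda_{ik}$ does not depend on them and is unchanged.
The resulting 4-cycle is not a frame, because opposite edges of such a frame have equal $|b|$.

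(c) The first case is~(\ref{eq:coc}).
In the second assume $\delta<0$, by symmetry.
Put $W(\sigma):=\Lambda_{\gamma\beta}(\alpha^\sigma,\zeta^-)+\Lambda_{\beta\zeta}(\alpha^\sigma,\gamma^-)$, so that $2D=W(+)-W(-)$.
We use Lemma~\ref{lem:three}(a),(b).
The positive triangles $\alpha,\beta,\gamma$ and $\alpha,\beta,\zeta$ give $W(-)=\Lambda_{\gamma\alpha}+\Lambda_{\alpha\zeta}$, evaluated at all tails.
The triple $\gamma,\beta,\zeta$ gives
\[
W(+)\le\Lambda_{\gamma\zeta}(\alpha^+,\beta^-)+2|b_{\gamma\zeta}|.
\]
The triple $\gamma,\alpha,\zeta$ shows that the right side equals $W(-)+2\delta$.
Hence $D\le\delta$.

(d) Orient the arcs so that $b_{ik},b_{sk},b_{jk}>0$.
Suppose that $i$ is above $s$, $s$ above $j$, and $j$ above $i$.
Work at $k^-$, and let $a_i$ be $\Lambda_{ik}$ with the other two arcs at their tails; define $a_s,a_j$ likewise.
Lemma~\ref{lem:three}(b) gives $\Lambda_{is}(j^-)=a_i-a_s$ and $\Lambda_{is}(j^+)=a_i-a_s-4b_{jk}$, and cyclically.
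Thus, for both signs $\sigma$,
\[
\Lambda_{is}(j^+)+\Lambda_{sj}(i^-)<a_i-a_j\le-\Lambda_{ji}(s^\sigma)\le\Lambda_{ij}(s^\sigma).
\]
As $f$ is separable on $i,s,j$, this contradicts (M1) for $Z=\{i^-\}$ and the labels $i^+,j^+,s^+,s^-$.

(e) A wide set either contains three directions that divide the circle into intervals shorter than $L$, or consists of two perpendicular pairs.
Suppose that the wheel has no flip.
In the first case, the three terms of~(\ref{eq:coc}) for that triangle have absolute values in $(0,L)$ with sum $2L$, which is impossible.
In the second case the wheel is a 4-cycle on which the product of the values of $b$ is negative.
But (b), applied to each of its edges, makes this product positive.
So there is a flip, and (a) applies.
\end{proof}

The description in (e) also shows that every member of a wide set lies in a wide subset of size four.

\paragraph{Atoms.}
Fix $\alpha,\beta$ with $w:=b(\alpha,\beta)>0$, and identify their common segment with $[0,w]$.
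Call the variables other than those of $\alpha,\beta$ {\it outer}.
In a given context, the {\it position} of a label of an outer variable is its projection onto $[0,w]$ in the tree of Lemma~\ref{lem:tree}.
On the union of the two remaining domains, (M1) is the four-point condition.
So there $g$ is a tree function up to an affine term~\cite{SS}, and we take positions from that tree.

Differences of positions within a variable depend only on $b$.
An arc $\gamma$ is {\it forward} if the position of its head exceeds that of its tail, and $J_\gamma$ is the interval between the two.
For a forward outer arc, $|J_\gamma|=\min\{w,b_{\alpha\gamma},b_{\beta\gamma}\}$.
An outer variable is {\it at its bottom} if its label in the context has the lowest projection onto $\alpha$.

\begin{lem}\label{lem:overlap}
Let $\gamma,\zeta$ be forward arcs of distinct variables $s,t$.
Suppose that one of $s,t$ is not outer, or that both are at their bottom.
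Then
\begin{align}\label{eq:overlap}
|J_\gamma\cap J_\zeta|=\min\{|J_\gamma|,|J_\zeta|,b_{\gamma\zeta}\}^+.
\end{align}
\end{lem}
\begin{proof}
If neither variable is outer, use (T).
Otherwise we may assume that neither is the variable of $\alpha$.
Let $I_\gamma$ be the projection onto $\alpha$, located relative to that of $\beta$, so that $J_\gamma=I_\gamma\cap[0,w]$.
It suffices to prove
\begin{align}\label{eq:I}
|I_\gamma\cap I_\zeta|=\min\{b_{\alpha\gamma},b_{\alpha\zeta},b_{\gamma\zeta}\}^+.
\end{align}
Suppose first that the relative location of $s$ and $t$ is the one given by $\mu_\alpha$.
Then~(\ref{eq:I}) holds whenever $\gamma$ is adjacent to $t$ or $\zeta$ to $s$, by Lemma~\ref{lem:tree} for $\alpha,\gamma$ or for $\alpha,\zeta$.
This settles the case where one of $s,t$ is the variable of $\beta$.

Now let both be outer.
Let $\gamma^*,\zeta^*$ be the arcs from their bottom labels to labels of highest projection.
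If $b(\gamma^*,\zeta^*)>0$, the location is that of $\mu_\alpha$ by Lemma~\ref{lem:four}(c).
If $I_\gamma,I_\zeta$ overlap, then~(\ref{eq:I}) for $\gamma^*,\zeta$ shows that $\zeta$ is adjacent to $s$.
So~(\ref{eq:I}) can only remain in doubt for nonadjacent arcs that do not overlap, where it is trivial.

If $b(\gamma^*,\zeta^*)\le0$, then $I_{\gamma^*},I_{\zeta^*}$ do not overlap, by Lemma~\ref{lem:four}(c).
Moreover $b_{\gamma\zeta}\le0$.
Otherwise Lemma~\ref{lem:tree} for $\alpha,\gamma$ would give $b(\gamma,\zeta^*)>0$, and then for $\alpha,\zeta^*$ it would give $b(\gamma^*,\zeta^*)>0$.
\end{proof}

For a cut $Y$ with at least two variables, let $M(Y)$ be the minimum of $b^+$ over pairs of crossing arcs of distinct variables.
Write $e\supseteq Y$ if $e^+\supseteq Y^+$ and $e^-\supseteq Y^-$.

\begin{lem}\label{lem:atoms}
There are unique weights $c_e\ge0$ on the full cuts with at least two variables such that $\sum_{e\supseteq Y}c_e=M(Y)$ for all such cuts $Y$, full or not.
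\end{lem}
\begin{proof}
The equations for full $Y$ define the $c_e$ uniquely, by downward induction on the support.
If $M(Y)=0$, they give $c_e=0$ for all $e\supseteq Y$.

Fix $\alpha,\beta$ as above, with all outer variables at their bottom.
Almost every $\tau\in(0,w)$ separates the positions above it from those below it.
It thus defines a full cut $X(\tau)$ on the variables having positions on both sides.
Let $\alpha,\beta$ cross $Y$.
Then $X(\tau)\supseteq Y$ exactly when all arcs $\gamma$ crossing $Y$ are forward and $\tau\in J_\gamma$.

The set of such $\tau$ has length $M(Y)$.
Indeed, an intersection of intervals is the intersection of two of them.
For two arcs of one variable, $J_\gamma\cap J_{\gamma'}$ is again the interval of a crossing arc.
Each $|J_\gamma|$ is a value of $b^+$ on a crossing pair, and~(\ref{eq:overlap}) covers arcs of distinct variables.
By uniqueness, $c_e$ is the length of $\{\tau\mid X(\tau)=e\}$ whenever $\alpha,\beta$ cross $e$.
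This proves the lemma.
\end{proof}

The cuts with $c_e>0$ are the {\it atoms}.
Lemma~\ref{lem:atoms} has the following consequences.
\begin{itemize}
\item Arcs of distinct variables crossing a common atom have $b>0$.
Also $b(\alpha,\beta)=\sum c_eN_e(\alpha)N_e(\beta)$, summed over one atom from each reversed pair.
\item If $\gamma$ is neutral for $\alpha,\beta$, an atom that cuts $\gamma$ and one of $\alpha,\beta$ also cuts the other.
\item The atoms of a sub-instance are the restrictions of atoms that still cut two variables.
\end{itemize}
Call the atoms {\it compatible} if each of them is induced by an edge of one tree.
Giving these edges the lengths $c_e$ and contracting the others then yields a tree representation.

\paragraph{Frames.}
\begin{lem}\label{lem:frame}
Let $G$ be connected and let $Q$ be a frame.
There is a set $R_0$ of variables whose complement has a circular decomposition in which the members of $Q$ are cut by four different $X_i$.
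The atoms meeting both $R_0$ and its complement restrict on the complement to a single cut, up to reversal, and this cut cuts all of $Q$.
If $Q$ is a wheel, then $R_0=\emptyset$.
\end{lem}
\begin{proof}
We begin with two observations.

(i) {\it Let $T$ be rigid, let $\eta$ not flip $T$, and let $E_{i\eta}\ne0$ for some $i\in T$.
Then $\eta$ is neutral for $i,k$ for both $k\in T-i$.}
The triple $i,k,\eta$ is connected, and it is not rigid by Lemma~\ref{lem:four}(a).
Its neutral member is not $k$, because $E_{i\eta}\ne0$.
It is not $i$, because then $E_{ik}\ne0$ and $\eta$ would flip $T$.

(ii) {\it Eliminate a path outside $Q$ as in (E), starting from weights that freeze it at a context in which $Q$ is a frame.
While the change in $b$ is small, $Q$ remains a frame.}
Indeed, its triples stay rigid and the nonzero values $\delta$ vary continuously, so the flips persist.
In particular no such path joins two members $i,j$ of $Q$.
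The two triples not containing both $i$ and $j$ determine $L$, and leave only finitely many values for $b_{ij}$.

{\it Step 1: variables of $Q$.}
Let $i\in Q$ and $T=Q-i$.
Divide the domain of $i$ into two parts according to the state of $T$.
We claim that all arcs from the part of $i^-$ to the part of $i^+$ have the angle of $i$.
They then form frames with $T$, and arcs within a part are not adjacent to $T$.

By symmetry and additivity it suffices to consider an arc $i'$ with tail $i^-$.
It flips $T$, so it has an angle $\theta'$.
If $j\in T$ is adjacent to $i$ and $i'$, then $E_{ji}=E_{ji'}$.
So $\theta'=\theta_i$ or $\theta'+\theta_i=2\theta_j+2L$.
Two such $j$ force $\theta'=\theta_i$.
Otherwise some $j\in T$ is adjacent to $i$ but not to $i'$, and another member of $T$ is adjacent to $i'$ but not to $i$.
Let $\eta$ be the arc between the two heads.
It does not flip $T$, and $E_{j\eta}=E_{ji}\ne0$.
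By (i), an atom cutting $\eta$ and $j$ cuts all of $T$.
It also cuts $i$ or $i'$, which is then adjacent to all of $T$, a contradiction.

{\it Step 2: other variables.}
Let $\eta$ be an arc of another variable such that $Q$ is a frame at one end of $\eta$.
Call $\eta$ {\it active} if moving to its other end changes some state in $Q$, and {\it idle} otherwise.

Let $\eta$ be active.
At the other end, either $Q$ is a frame with all states reversed, or $Q$ has no flip.
In both cases $\eta$ flips every triple of $Q$, at a suitable label of the fourth arc.
So $\eta$ has an angle relative to each triple.
These angles agree, because the values of $b$ with two distinct directions determine an angle.
We obtain a new frame by exchanging $\eta$ for its twin in $Q$, or for any member if it has no twin.

Let $\eta$ be idle and adjacent to two members $i,j$, and let $k,l$ be the other two.
By (ii), $\eta$ cannot be adjacent to exactly two nonadjacent members, so we may assume $b_{ij}\ne0$.
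Apply~(\ref{eq:coc}) for $\delta^k$ to the triangle $i,j,\eta$, at both labels of $l$.
Since $E_{ij}\ne0$, we may assume by symmetry that $E_{i\eta}\ne0$ in the quadruple $i,k,l,\eta$, for some label of $j$.
By (i), $\eta$ is neutral for $i,k$ and for $i,l$.
The same argument for the edge $ik$ shows that $\eta$ is neutral for $i,j$ or for $k,j$.
Thus every atom cutting $\eta$ and a member of $Q$ cuts all of $Q$.
We call such an $\eta$ a {\it stem}.
After orienting $Q$ so that its values of $b$ are positive, a stem has the same value of $b$ with all four members.

{\it Step 3: the circle.}
Call a variable {\it circular} if it belongs to $Q$ or has an active arc, and {\it idle} otherwise.
An arc having an angle is adjacent to at least two of any three members of $Q$, and its three values $|b|$ are not all equal.
An idle arc fails this test.
So the exchanges of Steps 1 and 2 preserve the circular variables and their angles.

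By Step 1, each circular variable has its domain divided into two parts.
Collect these by direction into full cuts $X_i$ with angles $\theta_i$.
Any two crossing arcs with different directions can be brought into a common frame by exchanges.
By additivity this gives~(\ref{eq:D1}) on the circular variables.
For parallel crossing arcs $\eta,\eta'$ of distinct variables, take a frame containing $\eta$ and exchange $\eta$ for $\eta'$, using Steps 2 and 1.
Then $\eta$ is active for the new frame, and Lemma~\ref{lem:four}(a) gives~(\ref{eq:D2}).

{\it Step 4: idle variables.}
Changing the label of an idle variable keeps a frame a frame.
Suppose that an idle variable is adjacent to two directions.
By (A) it has a stem.
The vector of values of $b$ between an idle arc and a frame is constant or has one nonzero entry.
So, by additivity, all its arcs adjacent to the frame are stems.
Being a stem is preserved by exchanges.
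Give such a variable type $0$.
Give type $i$ to an idle variable whose circular neighbors all lie in the support of $X_i$, provided that it has one.

No component of the idle variables contains two types.
Otherwise take a shortest path between different types, and choose arcs along it by (A).
If both types are nonzero, the path joins two members of a frame, contrary to (ii).
If one end is a stem $\eta$, eliminate the rest of the path.
This slightly changes exactly one of the four equal values of $b$ between $\eta$ and a frame.
The result is neither active nor idle, a contradiction.

Let $R_0$ be the union of the components of type $0$.
Let $R_i$ consist of the support of $X_i$ and the components of type $i$.
An atom meeting $R_0$ and its complement cuts a stem and a crossing arc.
It therefore cuts all crossing arcs, with signs determined by $b$.
In that case the angles of $Q$, suitably oriented, lie in an interval shorter than $L$, so $Q$ is not a wheel.
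\end{proof}

\paragraph{Instances without a Wheel.}
In Lemmas~\ref{lem:sep}--\ref{lem:noflip}, $G$ is connected.
A {\it separation} is a partition of the variables into nonempty sets $R,R'$, together with a full cut $X$ on $R$, such that every atom meeting both sets restricts on $R$ to $X$ or its reverse.
We also require that $X$ has at least two variables, or that both $R$ and $R'$ have more than two labels.

\begin{lem}\label{lem:sep}
If there is a separation and all proper sub-instances have compatible atoms, then the atoms are compatible.
\end{lem}
\begin{proof}
Take a tree for the sub-instance on $R$.
If $X$ has only one variable, use instead $R$ together with an arc of $R'$ adjacent to it.
This tree has an edge inducing $X$ on $R$.
Take also a tree for the sub-instance consisting of $R'$ and one arc $\alpha$ crossing $X$.
Insert the second tree into that edge, attaching it at $\alpha^+$ and $\alpha^-$.
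Atoms within $R$ are induced by edges of the first tree, and all other atoms by edges of the second.
\end{proof}

Fix again $\alpha,\beta$ with $w=b(\alpha,\beta)>0$.
An outer variable is {\it far} if it is adjacent to neither arc, and {\it neutral} if all its arcs are neutral for $\alpha,\beta$.
The {\it range} of a variable that is not far is the interval spanned by its positions.
Its {\it hull} is the interval spanned by its ranges in all contexts.
The variable is {\it pinned} if the range is the same in all contexts, and {\it mobile} otherwise.

The range of a non-neutral variable contains $0$ or $w$.
A non-neutral arc either forms a rigid triple with $\alpha,\beta$ or covers $[0,w]$.
So if no such rigid triple flips, then all non-neutral variables are pinned.

If $t$ is pinned, then~(\ref{eq:overlap}) holds in {\it every} context.
Indeed, its right side is $\sum c_eN_e(\zeta)$ over the atoms crossed by $\alpha,\beta,\gamma$.
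So both sides, taken with signs, are additive in $\zeta$, and both vanish when $J_\zeta$ is a point.
We may thus assume that the label of $t$ is an end of $\zeta$, and after reversing all arcs that it is $\zeta^-$.
The label of $s$ affects neither interval, so we may take it to be $\gamma^-$.
Now apply Lemma~\ref{lem:overlap} to the Boolean sub-instance.

\begin{lem}\label{lem:chain}
Suppose that there is no frame, and that no rigid triple containing $\alpha,\beta$ flips.
Let $B$ be a connected set of outer variables containing a non-neutral variable whose range contains $w$.
Let $\tau$ be least such that the ranges of pinned variables of $B$ cover $[\tau,w]$.
Then all hulls in $B$ lie in $[\tau,w]$, and the hull of each mobile variable of $B$ lies in the range of a pinned variable of $B$.
\end{lem}
\begin{proof}
Restrict the variables of $\alpha,\beta$ to these arcs.
We first show that three consecutive arcs on a chordless cycle of $G$, of length at least four, never flip.
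A flipping arc is a twin of one of the three, so it is adjacent to the middle one.
It therefore belongs to no variable of the cycle.
By Lemma~\ref{lem:four}(b) it flips all consecutive triples, so it is adjacent to all arcs of the cycle.
It is then a twin of the middle arc of each triple.
For consecutive arcs $i,k$, its value $|b|$ with $i$ would be both greater than and equal to $|b_{ik}|$, which is absurd.

Let a mobile variable have extreme ranges $[x,x+m]$ and $[x',x'+m]$ with $x<x'$.
By~(\ref{eq:overlap}) both have the same overlap with each pinned range.
So a pinned range containing a left neighborhood of $x'+m$ contains the whole hull.
Hence each variable of $B$ that is not far is either {\it upper}, with hull in $[\tau,w]$, or {\it lower}, with hull in $[0,\tau]$.
A pinned lower range does not contain $\tau$, by the choice of $\tau$.
It remains to exclude lower variables.

Take a shortest path in $B$ from a lower variable $s$ to an upper variable $t$.
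Its inner variables are far.
If neither $\alpha$ nor $\beta$ is adjacent to both $s$ and $t$, then $s$ sits at $0$ and $t$ at $w$.
The path together with $\alpha,\beta$ then contradicts Lemma~\ref{lem:four}(b).
So assume that $\beta$ is adjacent to both.
Choose arcs along the resulting cycle, with $\gamma$ in $s$ and $\zeta$ in $t$.
The projection of $\gamma$ onto $\alpha$ always lies weakly below $\tau$, and that of $\zeta$ weakly above.
Thus
\begin{align}\label{eq:touch}
\delta^\alpha_{\zeta\beta}+\delta^\alpha_{\beta\gamma}\ge|b_{\alpha\gamma}|+|b_{\alpha\zeta}|
\end{align}
in all contexts, and equality means that both projections touch $\tau$.
We show that the projection of $\gamma$ touches $\tau$ in all contexts.
Then $s$ is pinned with $\tau$ in its range, a contradiction.

{\it Case 1: $s$ and $t$ are adjacent.}
By~(\ref{eq:coc}), the average of the left side of~(\ref{eq:touch}) over the labels of $\beta,\gamma,\zeta$ is $\bar\delta^\alpha_{\zeta\gamma}$.
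This is at most the right side.
So equality holds whenever $t$ is at an end of $\zeta$.
We are done if $s$ is pinned.

Let $s$ be mobile, and hence neutral.
Then $\zeta$ is not neutral for $\beta,\gamma$.
Otherwise an atom would cut all four arcs, and $J_\gamma,J_\zeta$ would overlap.
Since $\delta^\alpha_{\beta\gamma}$ is the same at both ends of $\zeta$, the value $\delta^\zeta_{\beta\gamma}$ is the same at both ends of $\alpha$.
By Lemma~\ref{lem:three}(c),(d), this value fixes the places of $\zeta^\pm$ in the tree of Lemma~\ref{lem:tree} for $\beta,\gamma$.
The values of $b$ then fix the places of all labels of $t$.
So $\delta^\eta_{\beta\gamma}$ is independent of $\alpha$ for all arcs $\eta$ of $t$.
Equivalently, $\delta^\alpha_{\beta\gamma}$ is independent of the label of $t$.

{\it Case 2: the path has inner variables.}
Then the cycle through $\beta$ is chordless.
Any other variable of this cycle is adjacent to at most one of $\beta,\gamma$.
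If it is adjacent to one, its labels lie on a single leg of the tree for $\beta,\gamma$.
This leg is determined by the state of a consecutive triple, which never flips.
As in Case 1, $\delta^\alpha_{\beta\gamma}$ is therefore independent of the labels of these variables.
The same holds for $\delta^\alpha_{\zeta\beta}$.

The inner variables are not adjacent to $\alpha$.
So the differences between $\alpha^+$ and $\alpha^-$ that define these two quantities do not depend on the inner labels, and they survive elimination.
Eliminate the inner arcs by (E) so that $\gamma,\zeta$ become adjacent.
The averaging in Case 1 now gives equality in~(\ref{eq:touch}).
\end{proof}

\begin{lem}\label{lem:twin}
If some rigid triple flips but there is no frame, then there is a separation.
\end{lem}
\begin{proof}
Take a flipping triple whose parameter $L$ is largest.
The flipping arc is a twin of a member.
Let $j$ be a member adjacent to these twins, and let $m$ be the common value of $|b|$.
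Write $\alpha\approx\beta$ if $b_{\alpha j}=b_{\beta j}=m$, $b_{\alpha\beta}\ge L$, and the hull $H$ of the interval $J_j$ for $\alpha,\beta$ has length at least $L$.
The two twins, suitably oriented, are related in this way, because $J_j$ moves by $|E_{\alpha j}|=L-m$.
For any related pair, a rigid triple containing it has parameter greater than $L$.
So such triples do not flip, and Lemma~\ref{lem:chain} applies.

{\it Claim.} Let $\alpha\approx\beta$.
Let $\zeta$ be a forward arc with $J_\zeta\supseteq H$, of a pinned variable or of a variable that is not outer.
Then $\zeta\approx\alpha$ or $\zeta\approx\beta$.

After possibly exchanging $\alpha$ and $\beta$, we may assume that $\zeta$ belongs to the variable of $\alpha$, or that it is outer and $\delta^\beta_{\zeta\alpha}$ is constant.
Indeed, this holds if the triple $\alpha,\beta,\zeta$ is rigid or its neutral member is $\zeta$ or $\beta$.
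We show that $\delta^\beta_{\zeta j}$ varies at least as much as $\delta^\beta_{\alpha j}$.
In the first case this is Lemma~\ref{lem:mu}.
In the second, given a context, choose a forward arc $\zeta'$ of the variable of $\zeta$ that overlaps $J_j$ and has the current label as an end.
Apply~(\ref{eq:coc}) without bars to the positive triangle $\alpha,\zeta',j$, and pass from $\zeta'$ to $\zeta$ by Lemma~\ref{lem:mu}.

So $\delta^\beta_{\zeta j}$ varies by at least $2(L-m)$.
We also have $b_{\zeta\beta}\ge|H|\ge L$ and $b_{\zeta j}\ge m$.
If $b_{\zeta j}>m$, the triple $\beta,\zeta,j$ is rigid and flips, with parameter at least $b_{\zeta j}+L-m>L$.
Hence $b_{\zeta j}=m$ and $\zeta\approx\beta$.
This proves the claim.

Let $\mathcal A$ be a connected component of the relation $\approx$, and let $S$ be the set of variables of its arcs.
Let $R'$ be the component of $G-S$ containing the variable of $j$.
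For each related pair in $\mathcal A$, all variables of $R'$ are neutral.
Otherwise Lemma~\ref{lem:chain} and the claim would put a variable of $R'$ into $S$.

Let $\alpha\approx\beta$ in $\mathcal A$, and let $u$ be another label of the variable of $\alpha$.
By~(\ref{eq:overlap}), the position of $u$ is not interior to $H$.
By the claim, $\mathcal A$ contains the arc from $\alpha^-$ to $u$ or the arc from $u$ to $\alpha^+$.
So the arcs of $\mathcal A$ connect each domain in $S$.
An atom meeting $R'$ and its complement therefore cuts an arc of $\mathcal A$.
By neutrality it cuts all of them in the same direction, and this determines it on $S$.
It meets no variable outside $S\cup R'$.
Since $|S|\ge2$, we have a separation.
\end{proof}

\begin{lem}\label{lem:noflip}
If no rigid triple flips and there is no separation, then the atoms are compatible.
\end{lem}
\begin{proof}
Let $e$ be an atom with support $S_e$.
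Fix a context in which the variables of $S_e$ take labels in $e^-$.
For an arc $\gamma$ outside $S_e$, equation~(\ref{eq:coc}) without bars shows that the functions of Lemma~\ref{lem:mu} combine into one function $\mu_\gamma$ on $e^+\cup e^-$.
Call a variable $s\notin S_e$ {\it positive} if $\mu_\gamma$ is nonconstant on $e^+$ for some arc $\gamma$ of $s$.
Call it {\it negative} if the same holds for $e^-$.

Let $\alpha,\beta$ be arcs of distinct variables crossing $e$.
The points $\tau$ with $X(\tau)=e$ form a set of positive length that is not covered by ranges of variables outside $S_e$.
In particular no such range is all of $[0,w]$.
In the tree of Lemma~\ref{lem:tree} we see that some $\mu_\gamma$ separates the heads of $\alpha,\beta$ exactly when $s$ is non-neutral and its range contains $w$.
The same holds for the tails and $0$.
So the two notions do not depend on the context.

No component of $G-S_e$ contains both a positive and a negative variable, possibly equal.
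Otherwise (A) gives a pair $\alpha,\beta$ witnessing both, and by Lemma~\ref{lem:chain} pinned ranges of this component cover $[0,w]$.
A component containing neither kind is neutral for all crossing pairs, and gives a separation with $X=e$.
So each component is positive or negative.
Let $\hat e$ consist of $e^+$ and all labels of the positive components.
Reversing $e$ complements $\hat e$.

We show that any two atoms can be oriented so that $\hat e'\subseteq\hat e$.
Pairwise compatible bipartitions are induced by one tree~\cite{SS}, so this proves the lemma.

Suppose that the supports are disjoint.
Orient the atoms so that the component $B$ of $G-S_e$ containing $S_{e'}$ is positive, and the component $B'$ of $G-S_{e'}$ containing $S_e$ is negative.
Every variable outside $B$ lies in $B'$.
Hence $\hat e'\subseteq\hat e$.

Now let $C:=S_e\cap S_{e'}\ne\emptyset$, and put $P:=S_e\setminus C$ and $P':=S_{e'}\setminus C$.
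Each of $P,P'$ is a clique.
We first orient the atoms so that
\begin{align}\label{eq:orient}
e'^+\subseteq e^+\text{ on }C,\qquad P'\text{ is positive for }e,\qquad P\text{ is negative for }e'.
\end{align}
If $P'\ne\emptyset$, then $e'$ does not split both $e^+$ and $e^-$ on $C$, since $P'$ would be both positive and negative.
The same holds with $e,e'$ exchanged.
If $P=P'=\emptyset$, the two atoms are compatible on any two variables, where they are edges of one tree.
They are then compatible on $C$: each variable meets a pair of opposite classes of their common refinement, so four nonempty classes would already appear on two variables.
In all cases the first condition can be met.

If the inclusion is strict, some arc within $e^+$ crosses $e'$, and some arc within $e'^-$ crosses $e$.
This gives the other two conditions.
If it is an equality and $P$ or $P'$ is empty, reverse both atoms if necessary.
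Otherwise take crossing arcs $i,k,j$ in $P,C,P'$.
Then $b_{ij}^+<\min\{b_{ik},b_{jk}\}$, so the triple is rigid.
Reverse both atoms, if necessary, so that $j$ lies above $i$ on $k$.
This gives~(\ref{eq:orient}).

It remains to exclude a component $B$ of $G-(S_e\cup S_{e'})$ that is negative for $e$ and positive for $e'$.
By~(\ref{eq:orient}), $B$ is not adjacent to $P\cup P'$.
So it is a component for both atoms.
Use one context for both, and let $s\in B$ be negative for $e$.
Its functions $\mu_\gamma$ are constant on $e^+$.
They are also constant on the part of $e^-$ in $C$, since otherwise $s$ would be negative for $e'$.
So $P\ne\emptyset$, and symmetrically $P'\ne\emptyset$.

Take crossing arcs $i$ in $P$ and $j$ in $P'$, and an arc $k$ in $C$ crossing both atoms.
Some arc $\gamma$ of $s$ is adjacent to $k$, because otherwise all its functions $\mu_\gamma$ would be constant.
It is not adjacent to $i$ or $j$.
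It lies below $i$ and above $j$ on $k$.
If $i,j$ are adjacent, then~(\ref{eq:coc}) gives $\delta^\gamma_{ik}=\delta^\gamma_{jk}$, although these have opposite signs.
If not, then $j$ lies above $i$ by~(\ref{eq:orient}), contrary to Lemma~\ref{lem:four}(d).
\end{proof}

\begin{lem}\label{lem:nowheel}
An instance with a completion and no wheel has a tree representation.
\end{lem}
\begin{proof}
We prove by induction on $n$ that the atoms are compatible.
We may assume that $G$ is connected and, by Lemma~\ref{lem:sep}, that there is no separation.
If there is no frame, apply Lemmas~\ref{lem:twin} and~\ref{lem:noflip}.

Otherwise apply Lemma~\ref{lem:frame}.
A nonempty $R_0$ gives a separation.
So does a class $R_i$ with more than two labels, by~(\ref{eq:D1}), (\ref{eq:D2}) and neutrality.
Thus each class is a single Boolean variable.
The directions are not wide, so after reversing arcs the angles lie in an interval of length $L$.
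The instance is then represented by the intervals $[\theta_i,\theta_i+L]$ on a line.
By (T) and Lemma~\ref{lem:atoms}, its atoms are induced by edges of this line.
\end{proof}

\paragraph{Instances with a Wheel.}
\begin{lem}\label{lem:probe}
Consider a cactus representation with wide cycles.
Let $j$ be the arc of a Boolean variable with $b(\cdot,j)=mN_X$, where $m>0$ and $X$ is a full cut.
Suppose that arcs of distinct variables crossing $X$ have $b\ge m$.
Then $j$ passes no cycle, and the bridges inducing $X$ on the other variables have total length at least $m$.
\end{lem}
\begin{proof}
If $j$ passed a wide cycle with parameter $L$, it would have two neighbors there, with directions different from its own and from each other.
Oriented to cross $X$, they would lie at angles $\pm(L-m)$ from $j$.
Their mutual value of $b$ would be $2m-L<m$, a contradiction.

So $j$ shares bridges of total length $m$ with each crossing arc.
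Two crossing arcs enter any common cycle from the side of $j$, so they are parallel there.
By (K) and (T), all crossing arcs share the same bridges with $j$.
These bridges separate the ends of no arc that is nonadjacent to $j$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main} (only-if part).}
We show by induction on $n$ that $f$ has a cactus representation with wide cycles.
Components can be joined at a vertex, so assume that $G$ is connected.
By Lemma~\ref{lem:nowheel} assume that there is a wheel.
Lemmas~\ref{lem:four}(e) and~\ref{lem:frame} give a circular decomposition with a wide set of directions.
By gluing, it suffices to prove the following for each class $R=R_i$, with $X=X_i$ and support $S$:
\begin{quote}
$(*)$ The sub-instance on $R$ has a cactus representation with wide cycles and a bridge of length at least $L$ inducing $X$.
\end{quote}
Apply the induction hypothesis to $R$ together with one adjacent arc of another class, and then delete that arc.
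By Lemma~\ref{lem:probe}, the resulting cactus $K$ has wide cycles and a bridge inducing $X$.
If $|S|=1$, this bridge can be lengthened without changing $b$.
Otherwise, length can be moved freely between bridges inducing $X$.
So it suffices to show that their total length $\ell$ is at least $L$.

By (A), there are crossing arcs $\alpha,\beta$ of distinct variables whose common pieces are common to all crossing arcs.
Put $w:=b(\alpha,\beta)$.
Call such a piece {\it covered} if a variable of $R\setminus S$ passes it, parallel to $\alpha$ in the case of a cycle.
The uncovered bridges induce $X$.
Let the uncovered cycles have parameters $L_1,\dots,L_{t-1}$, and put $L_t:=L$.
If $w_0$ is the covered length, then
\begin{align}\label{eq:account}
w=w_0+\ell+L_1+\dots+L_{t-1}.
\end{align}

For each variable that covers a piece, choose a forward arc covering all the pieces that this variable covers.
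For each $\nu\le t$ choose a wheel containing $\alpha$, on the $\nu$th uncovered cycle or, for $\nu=t$, in the circular decomposition.
In it choose a forward member $j_\nu\ne\alpha$ and a third member $k_\nu$.
By (K) and~(\ref{eq:D1}), $j_\nu$ and $k_\nu$ are not adjacent to the covering arcs or to the arcs chosen for other indices.

The wheel is a frame in every context, and $\beta$ is active for it by Step 2 of Lemma~\ref{lem:frame}.
So $\beta$ flips $\alpha,j_\nu,k_\nu$ in every context.
Consequently, changing the label of $k_\nu$ moves $J_{j_\nu}$ by $L_\nu-|J_{j_\nu}|$.
The direction of this move does not depend on the other $k_{\nu'}$, since they cannot flip that triple.

Restrict to the chosen arcs, and put the covering arcs and all $j_\nu$ at their tails.
For any labels of the $k_\nu$, equation~(\ref{eq:overlap}) holds among them.
So each $J_{j_\nu}$ overlaps none of the other intervals.
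The covering intervals have the same pairwise overlaps as in $K$, by (K) and (T).
These overlaps determine the length of the union of any subfamily, and the whole union has length $w_0$.

By Lemma~\ref{lem:four}(c), the order of $j_\nu$ and another of these arcs $\eta$ is given by the state of $j_\nu,\alpha,\eta$.
No $k_{\nu'}$ flips this triple.
Such a flip would require the triple to contain $j_{\nu'}$.
Its remaining arc would then flip $\alpha,j_{\nu'},k_{\nu'}$, although it is adjacent only to $\alpha$.

Start with every $J_{j_\nu}$ in its lower place.
Switch the $k_\nu$ one at a time, in the order of the $j_\nu$ from bottom to top.
At each switch, the distance from the old lower end of $J_{j_\nu}$ to its new upper end is $L_\nu$.
From there to the lower end of the next interval, there is room for all covering intervals lying between them in the order.
The same holds below the first interval and above the last.
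Adding up, $w\ge w_0+L_1+\dots+L_t$.
With~(\ref{eq:account}) this gives $\ell\ge L$, and $(*)$ follows.

Finally, a tree function has no flips.
So by Lemma~\ref{lem:four}(e), an instance with a tree representation has no wheel.
Together with Lemma~\ref{lem:nowheel}, this proves the last assertion.
\qed

\paragraph{Proof of Theorem~\ref{thm:M2}.}
We first prove the assertion on completions.
Take a cactus representation with wide cycles, and two components $B,B'$ of $G-p$ adjacent to $p$.
The routes of $B$ form a connected subcactus, and so do those of $B'$.
These share no bridge.
They share no cycle either, because the variables other than $p$ passing a wide cycle have at least three directions and are therefore connected.
Hence some vertex divides the cactus into two parts, one containing each subcactus.
The labels of $p$ in either part are equivalent for the other component.
So the two blocks do not overlap.

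Conversely, suppose that the blocks have cactus representations and do not overlap.
We use induction on the number of blocks, and may assume that $G$ is connected and has a cut vertex $p$.
Fix $\rho\in D_p$.
For each block $B$ at $p$, let $Y_B$ be the set of labels not $B$-equivalent to $\rho$.
For any two blocks, these sets are disjoint, or one of them lies in a single class of the other block.
Choose $B$ with $|Y_B|$ smallest and, subject to this, with the most classes.
Then $Y_B$ lies in one class of every other block at $p$.

Take a representation of the branch of $G$ at $p$ containing $B$, and move all labels of $D_p\setminus Y_B$ to the place of $\rho$.
Take a representation of the rest, including $p$, and move all of $Y_B$ to the place of one of its labels.
Neither move changes $b$.
Identify these two places.
Put $Y_B$ where it is in the first cactus, and $D_p\setminus Y_B$ where it is in the second.
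This represents $f$.

(only-if part).
Let $f=g_1+g_2$ with $g_1,g_2$ M-convex, and let $P$ be the convex hull of the assignments.
We use standard facts on matroid polytopes~\cite[Chapters 40 and 41]{Schrijver}.
By the matroid intersection theorem, $P$ is the intersection of the base polytopes of the two domains.
Restrict $g_i$ to the smallest face $F_i$ containing the barycenter of $P$.
This face contains $P$, and the restriction is M-convex.
The relative interiors of $F_1,F_2$ meet, so their affine hulls intersect in that of $P$.

The affine hull of $F_i$ is given by one equation for each connected component of its matroid.
Hence the indicator vectors of all these components span the same space as those of $D_1,\dots,D_r$.
So each component is a union of domains.
Form the bipartite multigraph whose nodes are the components of the two matroids and whose edges are the variables.
Its incidence matrix has rank $r$, so it is a forest.

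By (M1), $g_i$ is a sum of M-convex functions on its components.
Thus every edge of $G$ lies within a node of the forest.
The sub-instance on each node has a completion, and every block of $G$ lies within one node.
Each variable belongs to two nodes, and blocks within the same node do not overlap.
So the overlap graphs are bipartite.

(if part).
The blocks are arranged in a forest.
We can therefore color them with two colors so that overlapping blocks have different colors.
Split $f$ into two instances accordingly, assigning the unary terms to the first.
Every connected component of either instance, including an isolated variable, has a completion.
Let $g_i$ be the direct sum of these completions for color $i$.

A set $B$ in both domains satisfies $\sum_{p\in C}(|B\cap D_p|-1)=0$ for each such component $C$.
These components are the nodes of a forest whose edges are the variables.
Hence $|B\cap D_p|=1$ for all $p$, and $f=g_1+g_2$.
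\qed

\paragraph{Proof of Theorem~\ref{thm:algo}.}
Suppose that $f$ has a completion.
If there is no wheel, Step 1 succeeds by Theorem~\ref{thm:main}.
Otherwise $R_0=\emptyset$ in Lemma~\ref{lem:frame}.
The arcs adjacent to two members of $Q$ are then exactly those cut by some $X_i$.
So Step 2 finds the decomposition of that lemma.
By $(*)$ each $f_i$ has a cactus representation, with the new labels placed at distance $L$ on the bridge.
So the recursive calls succeed.

Conversely, every cactus returned has wide cycles.
By Lemma~\ref{lem:probe}, Step 3 therefore has bridges of total length at least $L$ available, and its output represents $f$.

There are $O(n^8)$ candidates for a wheel, and each is tested in constant time.
Assign the potential $r-2$ to an instance with $r$ variables.
The instances $f_i$ have total potential $r-m\le r-4$, and none has negative potential.
So Step 3 is executed $O(r)$ times, and the algorithm runs in polynomial time.

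Apply it to every block, and test the overlap graphs.
The proof of Theorem~\ref{thm:M2} then constructs $g_1$ and $g_2$ from functions of the form~(\ref{eq:flow}).
To evaluate such a function, note that the flow on each bridge is determined, and each cycle requires minimizing a quadratic function of one integer.
Finally, (M3) gives a minimizer.
\qed

\end{document}
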